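# Uniqueness of the one-phase shock wave in an unstable medium: the focusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing nonlinear Schrödinger (NS) equation with bounded data joining two plane waves. No decay rate, analyticity or spectral condition is assumed. We prove that the self-similar Whitham solution of Bikbaev and Kudashev, placed on both sides of the step, is the only possible one-phase description of the shock wave, and that colliding flows admit none. For a step at rest, no choice of the tails can preserve the higher plane wave, of amplitude $A$, on a ray $-4\sqrt2A<x/t<0$. The proofs use subharmonic growth exponents of the Lax pair.

## 1. Introduction

The focusing NS equation
$$iu_t+u_{xx}+2|u|^2u=0\tag{1}$$
describes a fluid of density $|u|^2$ and negative pressure. A shock wave is produced by step-like data
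$$u(x,0)-A_\pm e^{i(c_\pm x/2+\varphi_\pm)}\to0\quad(x\to\pm\infty),\qquad A_\pm>0,\tag{2}$$
where $c_\pm$ are the velocities of the two flows.

Bikbaev and Kudashev [1] considered the pure step $A_-=2$, $A_+=1$, $c_\pm=0$. Following Gurevich and Pitaevskii [2], they postulated plane waves outside a wedge and a modulated one-phase wave inside it. The Whitham system is elliptic here. They selected a special solution in which one Riemann invariant is frozen and the other has a real characteristic speed. Related constructions appear in [3], and general pairs of plane waves are treated by Whitham theory in [4].

Rigorous asymptotics came later from the Riemann–Hilbert method. They cover colliding flows [5], a step into vacuum [6], equal backgrounds [7] and different velocities [8]; see [9] for recent developments. These asymptotic theorems are proved for data that equal the backgrounds outside a compact set, or approach them exponentially. In an unstable medium this is a real restriction, since small tails are amplified exponentially in time. On the other hand, global solutions are now known to exist for all sufficiently smooth bounded data [10].

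Our purpose is to determine which regular wave patterns can occur for *any* data (2). We assume neither the Whitham equations nor the special ansatz of [1], and we derive both. We also show that the plane wave which [1] retains on all of $x<0$ cannot survive there, whatever the tails.

The closest results of this kind concern admissible boundary values on a half-line. Boutet de Monvel, Kotlyarov and Shepelsky [11] classified single exponentials; their threshold is the speed $4\sqrt2A$ seen in a moving frame. Lenells and Fokas [12] gave a necessary condition for time-periodic values, assuming Schwartz decay in $x$ and convergence at the rate $t^{-7/2}$. Our Lemmas 3 and 4 replace their global relation. We need no decay, we allow any number of phases, and we require convergence only in the mean along some sequence of times.

Our results are necessary conditions. We do not claim that every solution has finite-phase asymptotics.

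## 2. Finite-phase NS solutions and their self-similar Whitham modulation

Equation (1) is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
$$U=-ik\sigma_3+Q,\quad V=-2ik^2\sigma_3+2kQ+i\sigma_3(Q_x-Q^2),\quad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$
We normalize $\Psi(0,0)=I$, so that $\Psi$ is entire in $k$ and $\det\Psi=1$. Norms of solutions are controlled by the Hermitian parts
$$\operatorname{Herm}U=\operatorname{Im}k\,\sigma_3,\qquad \operatorname{Herm}(\xi U+V)=\operatorname{Im}k\,[(4\operatorname{Re}k+\xi)\sigma_3+2iQ].\tag{3}$$
We use two symmetries freely. A Galilean boost by $c$ shifts $x/t$ by $c$ and $k$ by $-c/4$. The reflection $x\to-x$ acts as $k\to-\bar k$.

An *$n$-phase wave* is specified by $n+1$ distinct branch points $\lambda_i$ in the upper half-plane $\mathbb C_+$. It is the compact family $\mathcal T$ of all finite-gap solutions with spectral curve $R^2=\prod(k-\lambda_i)(k-\bar\lambda_i)$.

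- For $n=-1$ it is the zero solution.
- For $n=0$ it is a plane wave. The backgrounds in (2) have branch points $\lambda_\pm=-c_\pm/4+iA_\pm$.
- For $n=1$ it is the elliptic wave of [1], whose spectral parameter is $-k$.

We use the Baker–Akhiezer representation [13]. For $w\in\mathcal T$ the Lax pair has a fundamental solution $F_w(x,t,k)e^{-i(px+qt)\sigma_3}$. For each $k$ other than a branch point, $F_w^{\pm1}$ are bounded uniformly in $x,t,w$. Here $p\sim k$ and $q\sim2k^2$ are Abelian integrals with real periods, real at the branch points. For $\theta=\xi p+q$ we have
$$d\theta=\frac{4P(k)}{R(k)}\,dk=(4k+\xi+O(k^{-2}))\,dk,\tag{4}$$
with $P$ a real monic polynomial of degree $n+2$.

The function $\ell=|\operatorname{Im}\theta|$ is single-valued, continuous and subharmonic. It vanishes on $\mathbb R$. Put $Z=\{k\in\mathbb C_+:\ell=0\}$ and $G=\mathbb C_+\setminus Z$. Then $\ell$ is harmonic on $G$, and local expansions give two facts.

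**(i)** At a branch point $\ell$ vanishes to half-integer order, and an odd number of arcs of $Z$ meet. At other points of $Z$ the order is an integer and the number of arcs is even. We call a branch point with $P\ne0$ an *end*. Exactly one arc arrives at an end, so an end has small neighbourhoods that remain connected when $Z$ is removed.

**(ii)** Near $\mathbb R$ and near infinity, $\operatorname{Im}\theta=h(k)\operatorname{Im}k$, with $h$ real analytic and even in $\operatorname{Im}k$. On $\mathbb R$ we have $h=\theta'$, and at infinity $h=4\operatorname{Re}k+\xi+O(|k|^{-2})$. Thus $\overline Z$ meets $\mathbb R$ only at zeros of $P$. Outside a large disc, $Z$ is one curve asymptotic to $\operatorname{Re}k=-\xi/4$. By the maximum principle, each component of $G$ contains the far part of one of the diagonals $\arg k=\pi/4,\ 3\pi/4$.

For a one-phase wave with a branch point $\alpha$, the equation $P(\alpha)=0$ says that the Whitham speed $-dq/dp$ at $\alpha$ is real and equals $\xi$. This is the self-similar condition of [1]. The next lemma is essentially the Proposition stated there (see also [6,7]); we include a proof.

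**Lemma 1.** *Let $A>0$ and $\xi<0$. A one-phase wave with branch points $iA$ and $\alpha=\beta+i\delta$, satisfying $P(\alpha)=0$, exists if and only if $\xi>-4\sqrt2A$. It is unique. The function $\alpha=\alpha_*(\xi)$ is continuous and injective, with $\beta>0$ and $\delta<A$. The only real zero $k_0$ of $P$ is simple and positive.*

*Proof.* Write $P=(k-k_0)(k-\alpha)(k-\bar\alpha)$. Then (4) gives
$$\xi=-4(\beta+k_0),\qquad 2\beta k_0=A^2-\delta^2.$$
In particular $\beta\ne0$, and $\alpha$ determines $\xi$. Reality of the periods has the known closed form [3,14]
$$(\beta^2+(A-\delta)^2)K(m)=(\beta^2+A^2-\delta^2)E(m),\qquad m=\frac{4A\delta}{\beta^2+(A+\delta)^2}.$$
Solving in terms of $m\in(0,1)$, we obtain
$$\delta=A\rho,\qquad \beta^2=A^2\Big(\frac{4\rho}m-(1+\rho)^2\Big),\qquad \rho=\frac{(2-m)E-2(1-m)K}{mE}.$$
The inequalities $\sqrt{1-m}\,K<E<K$ give $(1-\sqrt{1-m})/(1+\sqrt{1-m})<\rho<1$. Hence $\beta^2>0$, and $k_0$ has the sign of $\beta$. So $\xi<0$ selects $\beta>0$. The standard expansions of $K$ and $E$ give $\xi\to-4\sqrt2A$ as $m\to0$, and $\xi\to0$ as $m\to1$.

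Suppose $\xi'(m)=0$. The $m$-derivative of $d\theta$ at fixed $k$ is then a holomorphic differential with real periods, so it vanishes. Its leading coefficient at $\alpha$ is a nonzero multiple of $(\alpha-k_0)\alpha'(m)$. Thus $\alpha'(m)=0$, which is impossible because $m$ is a smooth function of $\alpha$. So $\xi(m)$ is strictly monotone. ∎

For $c_--4\sqrt2A_-<\xi<c_-$, let $W_-(\xi)$ be this wave with $A=A_-$, boosted by $c_-$. For $c_+<\xi<c_++4\sqrt2A_+$, let $W_+(\xi)$ be its mirror image with $A=A_+$, boosted by $c_+$.

## 3. Long-time behavior of the shock wave for arbitrary step-like data

A *solution* will mean a classical solution of (1) for $t\ge0$ that is bounded on each strip $\mathbb R\times[0,T]$. We fix solutions $u_j$ and times $T_j\to\infty$ such that
$$\sup_{j,x}|u_j(x,0)|<\infty,\qquad \inf_\varphi\frac1{T_j}\int_0^{T_j}\big|u_j(\pm x,0)-A_\pm e^{i(\pm c_\pm x/2+\varphi)}\big|\,dx\to0.\tag{5}$$
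Any single solution satisfying (2) qualifies, with any sequence $T_j$. After rescaling by $T_j$, condition (5) also covers the semiclassical limit with any bounded perturbation of the step that tends to zero in $L^1_{\rm loc}$.

The deviation of $u$ from a wave $\mathcal T$ on the ray $x=\xi t$ is measured by
$$\Delta_N(u,T)=\frac1T\int_0^{T-N}\inf_{w\in\mathcal T}\int_t^{t+N}\big(|u-w|+|u_x-w_x|\big)(\xi s,s)\,ds\,dt .$$
We say that the ray $\xi$ *carries* $\mathcal T$ if two conditions hold:

- $|u_j|+|\partial_xu_j|$ is bounded on the ray for $0\le t\le T_j$, uniformly in $j$;
- $\Delta_N(u_j,T_j)\to0$ for every $N$.

The phases of the wave may therefore drift, and rare defects may cross the ray.

**Proposition 1.** *Suppose the ray $\xi$ carries an $n$-phase wave, with $n$ arbitrary.*

*(a) All its branch points lie in the strip*
$$-\tfrac14\max(\xi,c_-)\le\operatorname{Re}k\le-\tfrac14\min(\xi,c_+).\tag{6}$$
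*If $\xi<c_-$, then $\lambda_-$ is a branch point. If $\xi>c_+$, then $\lambda_+$ is a branch point.*

*(b) If $c_-<\xi<c_+$, the wave is zero.*

*(c) Assume that $c_-<c_+$, or that $c_-=c_+$ and $A_->A_+$. If $c_--4\sqrt2A_-<\xi<c_-$, then $n\ge1$.*

Part (c) gives a bound that is uniform over all data.

**Corollary.** *Let the backgrounds and $\xi$ be as in (c), let $\mathcal T$ be the left background, and let $M>0$. There are $\varepsilon,N,T_0>0$ with the following property. Let $T\ge T_0$. Suppose $|u(\cdot,0)|\le M$, suppose $|u|+|u_x|\le M$ on the ray up to time $T$, and suppose both means in (5), taken with $T$, are at most $\varepsilon$. Then $\Delta_N(u,T)\ge\varepsilon$.*

Our main result identifies the whole shock wave.

**Proposition 2.** *Suppose that the rays carrying a wave with at most one phase are dense in $\mathbb R$. Then $c_-\le c_+$, and on these rays the waves are as follows.*

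| Ray | Wave |
|---|---|
| $\xi\le c_--4\sqrt2A_-$ | left background |
| $c_--4\sqrt2A_-<\xi<c_-$ | $W_-(\xi)$ |
| $c_-<\xi<c_+$ | zero |
| $c_+<\xi<c_++4\sqrt2A_+$ | $W_+(\xi)$ |
| $\xi\ge c_++4\sqrt2A_+$ | right background |

*There is one exception. If $\lambda_-=\lambda_+$, all these rays with $\xi\ne c_\pm$ may instead carry the common background.*

## 4. Growth exponents of the Lax pair

We begin with an elementary estimate. Let $y'=Wy$ with $W$ traceless, $\operatorname{Re}W_{11}\ge2\mu$ and $|W_{12}|,|W_{21}|\le\mu$. The Riccati equation for $y_2/y_1$ shows that the cone $|y_2|\le|y_1|/2$ is forward invariant, and $|y_1|$ grows exponentially in it. Likewise the cone $|y_1|\le|y_2|/2$ is backward invariant.

A transfer matrix $\Phi$ therefore satisfies $|\Phi_{12}|,|\Phi_{21}|\le|\Phi_{11}|/2$ and $|\Phi_{11}|\ge1$. Hence $\|\Phi\|\le2|\Phi_{11}|$. For consecutive intervals this gives
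$$\|\Phi_n\cdots\Phi_1\|\ge(3/8)^n\prod\|\Phi_i\|.\tag{7}$$
The same holds if $\operatorname{Re}W_{11}\le-2\mu$.

Let $\Psi_j$ correspond to $u_j$, and consider the points
$$O=(0,0),\qquad X_t=(\xi t,t),\qquad Y_r^\pm=(\pm r,0),\qquad 0\le t,r\le1.$$
We write $X=X_1$ and $Y^\pm=Y_1^\pm$. For two such points put
$$d_j(z,z')=T_j^{-1}\log\|\Psi_j(T_jz)\Psi_j(T_jz')^{-1}\|.$$
This is a pseudometric in $z,z'$. As a function of $k\in\mathbb C_+$ it is nonnegative, subharmonic and, by (3), locally bounded uniformly in $j$. Such families are precompact in $L^1_{\rm loc}$, with subharmonic limits [15].

Finally, let
$$\ell_\pm=\Big|\operatorname{Im}\sqrt{(k-\lambda_\pm)(k-\bar\lambda_\pm)}\Big|.$$
This function vanishes on the vertical segment $\Gamma_\pm=(\operatorname{Re}\lambda_\pm,\lambda_\pm]$. It is positive and harmonic elsewhere in $\mathbb C_+$.

**Lemma 2.** *If the ray $\xi$ carries a wave with function $\ell$, then in $L^1_{\rm loc}$*
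$$d_j(X_t,X_{t'})\to|t-t'|\,\ell,\qquad d_j(Y^\pm_r,Y^\pm_{r'})\to|r-r'|\,\ell_\pm.$$

*Proof.* Fix $N$ and a point $k$ that is not a branch point. Averaging over the starting point, we cut $[0,T_j]$ into blocks of length $N$ whose deviations from $\mathcal T$ sum to $o(T_j)$.

By Gronwall's inequality and the Baker–Akhiezer representation, the transfer matrix $\Phi$ of a block satisfies
$$\big|\log\|\Phi\|-N\ell(k)\big|\le C(k)+C(k,N)\times(\text{deviation of the block}).$$
Sum over the blocks, let $j\to\infty$, and then let $N\to\infty$. Submultiplicativity gives $\limsup d_j(X_t,X_{t'})\le|t-t'|\ell$.

Near the far parts of the two diagonals, (7) applies to $W=\xi U+V$. Indeed $\operatorname{Re}W_{11}$ is of order $|k|^2$ there, while the off-diagonal entries are $O(|k|)$. So the limit equals $|t-t'|\ell$ on these open sets.

Any subharmonic limit is thus at most $|t-t'|\ell$, with equality somewhere in every component of $G$. The maximum principle gives equality throughout $G$. On $Z$ both functions vanish.

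For the initial half-lines, use $W=U$ and (5). Here (7) holds for large $\operatorname{Im}k$, and $\mathbb C_+\setminus\Gamma_\pm$ is connected. ∎

Pass to a subsequence along which $d_j(z,z')\to d(z,z')$ in $L^1_{\rm loc}$ and almost everywhere, for all our points with rational $t,r$. We may include a second ray if needed. The triangle inequality for $d$ holds at every $k$, because a subharmonic function is the limit of its disc averages.

Introduce the Gromov product [16]
$$(z|z')=d(O,z)+d(O,z')-d(z,z')\ge0 .$$
It has two properties.

**(P1)** On a domain where $d(O,z)$ and $d(O,z')$ are harmonic, $(z|z')$ is superharmonic. It is therefore positive everywhere or identically zero.

**(P2)** $(z|z')\ge\min\{(z|z''),(z''|z')\}$ almost everywhere.

To prove (P2), take $\Phi_1,\Phi_2\in SL_2(\mathbb C)$. Up to sign, the entries of $\Phi_1\Phi_2^{-1}$ are determinants of a row of $\Phi_1$ and a row of $\Phi_2$. The Plücker identity therefore gives
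$$\|\Phi_1\Phi_2^{-1}\|\|\Phi_3\Phi_4^{-1}\|\le4\|\Phi_1\Phi_3^{-1}\|\|\Phi_2\Phi_4^{-1}\|+4\|\Phi_1\Phi_4^{-1}\|\|\Phi_2\Phi_3^{-1}\|.$$
Apply this at $z,z',z'',O$, take $T_j^{-1}\log$, and pass to the limit.

Let $D_-$ be the component of $G\setminus\Gamma_-$ containing the far part of the left diagonal. Let $D_+$ be the component of $G\setminus\Gamma_+$ containing the far part of the right diagonal.

**Lemma 3.** *We have $(X|Y^\pm)>0$ on $D_\pm$, and $D_-\cap D_+=\emptyset$.*

*Proof.* By symmetry it suffices to prove positivity on $D_-$.

*The Weyl solution.* If a potential is bounded by $\mu$ and $\operatorname{Im}k\ge2\mu$, the equation $\psi_x=U\psi$ has a solution bounded as $x\to-\infty$, unique up to a factor. It is obtained as a limit of solutions started from $(1,0)^T$ far to the left. The Riccati equation gives
$$|\psi_2|\le(\mu/\operatorname{Im}k)\,|\psi_1|.\tag{8}$$
Moreover $|\psi_1|$ is increasing in $x$, and $\psi_2/\psi_1$ is holomorphic in $k$.

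Fix $j$ and write $T=T_j\ge1$. Let $M$ bound all the $|u_j|$ on the initial line and on the ray. Let $\psi^0=(1,m(k))^T$ be the value at $O$ of the Weyl solution for $u_j(\cdot,0)$, and put $\psi=\Psi_j\psi^0$.

By (3), $|\psi(x,t)|\le C(k,j)|\psi(x,0)|$ for $t\le T$. Hence $\psi(\cdot,t)$ is the Weyl solution at time $t$ whenever $\operatorname{Im}k\ge2M_j$, where $M_j$ is the supremum of $|u_j|$ on the strip. We have no control of $M_j$, and the next step removes it.

*A uniform bound.* Work in the quadrant
$$\eta=-\operatorname{Re}k-\xi/4\ge0,\qquad \zeta=\operatorname{Im}k-3M\ge0,$$
with the subharmonic function $f=T^{-1}\log|\psi(\xi T,T)|$. By (3),
$$f\le4\eta\zeta+L,\qquad L=12M\eta+2M\zeta+6M^2+1.$$
On the diagonal $\eta=\zeta\to\infty$, (3) and (8) give
$$\frac d{dt}\log|\psi(\xi t,t)|\le\operatorname{Im}k\Big[-4\eta\Big(1-\frac{2M_j^2}{(\operatorname{Im}k)^2}\Big)+2M\Big],$$
so that $f\le-4\eta\zeta+O_j(|k|)$ there.

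Thus $g=f+4\eta\zeta-L$ is subharmonic. It is at most $8\eta\zeta$ in the quadrant, and at most $O_j(|k|)$ on the diagonal. Fix $\epsilon>0$. By the Phragmén–Lindelöf theorem, $g-\epsilon\eta\zeta$ is bounded above in each half of the quadrant, since each half has opening $\pi/4$. It is also nonpositive on the boundary of the quadrant, hence nonpositive inside.

Letting $\epsilon\to0$ gives $f\le-4\eta\zeta+L$. So $f\le0$ for $\eta,\zeta\ge M_1$, with $M_1$ independent of $j$.

*Positivity.* For these $k$, both $\Phi=\Psi_j(TX)$ and $\Phi'=\Psi_j(TY^-)$ send $\psi^0$ to vectors of norm at most 2. Computing in the basis $\psi^0,(0,1)^T$ gives
$$\|\Phi\Phi'^{-1}\|\le C(\|\Phi\|+\|\Phi'\|).$$
Hence $(X|Y^-)\ge\min(\ell,\ell_-)>0$ on an open subset of $D_-$. By (P1) it is positive on all of $D_-$.

*Disjointness.* By (7), $(Y^-|Y^+)=0$ for large $\operatorname{Im}k$. By (P1) it vanishes on the connected set $\mathbb C_+\setminus(\Gamma_-\cup\Gamma_+)$. But (P2) makes it positive almost everywhere on the open set $D_-\cap D_+$. This set is therefore empty. ∎

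**Lemma 4.** *A point that belongs to exactly one of $Z$ and $\Gamma_\pm$ has no neighbourhood in which $(X|Y^\pm)>0$ almost everywhere.*

*Proof.* Take the minus sign and put $g=(X|Y^-)$. Suppose $k_*\in Z\setminus\Gamma_-$. Suppose also that $g>0$ almost everywhere in a disc $B$ centred at $k_*$ and disjoint from $\Gamma_-$.

Lemma 2 gives $(X_t|X)=2t\ell$. Then (P2) gives, almost everywhere,
$$d(X_t,Y^-)\le\ell_-+t\ell-\min(2t\ell,g).$$
Since $\ell(k_*)=0$, the triangle inequality gives $d(X_t,Y^-)(k_*)\ge\ell_-(k_*)$. The function $d(X_t,Y^-)$ is subharmonic, while $\ell_-$ is harmonic in $B$. Averaging over $B$, we obtain
$$0\le\int_B\big(\ell-\min(2\ell,g/t)\big).$$
As $t\to0$ the right side tends to $-\int_B\ell<0$, a contradiction.

If $k_*\in\Gamma_-\setminus Z$, use $d(X,Y_r^-)$ instead and exchange the roles of $\ell$ and $\ell_-$. ∎

## 5. Geometry of the zero set and the wave on one ray

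The next lemma holds for every finite-phase curve. Its proof is a reflection argument of the moving-plane type [17].

**Lemma 5.** *If $a=\inf_Z\operatorname{Re}k<-\xi/4$, then every point of $\overline Z$ on the line $\operatorname{Re}k=a$ is an end. The same holds for $a=\sup_Z\operatorname{Re}k$ if $a>-\xi/4$.*

*Proof.* Take the first case. Let $k^*=2a-\bar k$, and put $w(k)=\ell(k)-\ell(k^*)$ in the quadrant $\operatorname{Re}k<a$, $\operatorname{Im}k>0$.

The function $w$ is superharmonic and vanishes on the boundary. By (ii) it is at least $-O(|k|^{-1})$ at infinity, and it is positive far out on the left diagonal. Hence $w>0$.

By Hopf's lemma, $w(k_*-s)\ge cs$ for small $s>0$ at each point $k_*$ of the vertical side. At the corner, the map $k\mapsto(k-a)^2$ gives $w(a+se^{3\pi i/4})\ge cs^2$.

Suppose $k_*\in\overline Z$ lies on the line and is not an end. There are three possibilities.

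- If $k_*\in\mathbb C_+$ is not a branch point, then $\ell$ is locally the modulus of a smooth function vanishing at $k_*$. So $w(k_*-s)=O(s^2)$.
- If $k_*$ is a branch point with $P(k_*)=0$, then $w(k_*-s)=O(s^{3/2})$.
- If $k_*=a$, then $h(k)=c'\operatorname{Re}(k-a)+O(|k-a|^2)$ by (ii). So $w=O(|k-a|^3)$.

Each case contradicts the lower bounds. ∎

*Proof of Proposition 1.* (a) Suppose $a=\inf_Z\operatorname{Re}k$ is smaller than both $-\xi/4$ and $\operatorname{Re}\lambda_-$. The infimum is attained in $\overline Z$, so by Lemma 5 it is attained at an end $k_*\notin\Gamma_-$.

The quadrant $\operatorname{Re}k<a$ lies in $D_-$. By (i), so does a neighbourhood of $k_*$ with $Z$ removed. This contradicts Lemmas 3 and 4. Together with the mirror argument, this shows that all of $Z$ lies in the strip (6).

Now let $\xi<c_-$. Then
$$\{k\in\mathbb C_+:\operatorname{Re}k<\operatorname{Re}\lambda_-\}\subset D_-.\tag{9}$$
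If $\lambda_-\notin Z$, a small disc about $\lambda_-$ with $\Gamma_-$ removed lies in $D_-$. This again contradicts Lemma 4. So $\lambda_-$ is a leftmost point of $Z$, and Lemma 5 makes it a branch point. The case $\xi>c_+$ is symmetric.

(b) Here $Z$ lies on the line $\operatorname{Re}k=-\xi/4$. The quadrants on its two sides lie in $D_-$ and $D_+$ respectively. A gap in $Z$ would make these domains overlap, so $Z$ is the whole vertical half-line. By (i) there are no branch points.

(c) Take $c_-=0$ and $A=A_-$. If $n\le0$, then by (a) the wave is the left background. For this wave
$$\theta=(2k+\xi)\sqrt{k^2+A^2},\qquad 4P=4k^2+\xi k+2A^2 .$$
Since $\xi^2<32A^2$, the polynomial $P$ has no real zero. So $\overline Z$ avoids $\mathbb R$. By Lemma 5 it meets the imaginary axis only at $iA$.

Choose $y\in(0,A)$ with $iy\notin\Gamma_+$; the hypothesis of (c) allows this. Starting far to the right, travel just above the positive real axis towards $0$. Then go up just to the right of $\Gamma_-$, and cross it at $iy$. This path stays in $G\setminus\Gamma_+$, hence in $D_+$. By (9) it ends in $D_-$, which contradicts Lemma 3. ∎

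*Proof of the Corollary.* Otherwise there are counterexamples $u_j$ with $\varepsilon=1/j$, $N=j$ and $T_j\ge j^2$. For fixed $N\le j$ we have $\Delta_N\le\Delta_j+CNj/T_j\to0$. So (5) holds and the ray carries the left background, contrary to (c). ∎

## 6. Derivation of the self-similar Whitham solution

We now prove Proposition 2. Let $\Xi$ be the dense set of rays in its statement, and let $\ell_\xi$ be the function of the wave on the ray $\xi\in\Xi$. Lemma 2 and the first formula in (3) give
$$|\ell_\xi(k)-\ell_{\xi'}(k)|\le|\xi-\xi'|\operatorname{Im}k .\tag{10}$$
We use (10) to extend $\ell_\xi$ to all real $\xi$.

Take $c_-=0$ and $A=A_-$, and consider $\xi<0$. By Proposition 1, a ray of $\Xi$ carries either the left background or an elliptic wave with branch points $iA$ and $\alpha$, where $\operatorname{Re}\alpha\ge0$.

Let $I$ be the set of $\xi<0$ for which $\ell_\xi$ is the function of an elliptic curve with branch points $iA$ and some $\alpha(\xi)$. This function depends continuously on $(\xi,\alpha)$, and by (i) it determines $\alpha$. Therefore $I$ has the following closure property.

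**(C)** If $\xi_n\in I$, $\xi_n\to\xi_0<0$ and $\alpha(\xi_n)\to\alpha_0\in\mathbb C_+\setminus\{iA\}$, then $\xi_0\in I$ and $\alpha(\xi_0)=\alpha_0$.

**Step 1: the Whitham equation.** Let $\xi_0\in I$ and $\alpha_0=\alpha(\xi_0)$. Near $\alpha_0$,
$$\ell_{\xi_0}=|\operatorname{Im}\,b(k-\alpha_0)^\nu|+O(|k-\alpha_0|^{\nu+1}),\qquad b\ne0.$$
Here $\nu=1/2$ if $P(\alpha_0)\ne0$. Otherwise $\nu=3/2$, because a real cubic has no double nonreal zero.

We claim that for $\xi\in\Xi$ near $\xi_0$ the wave has a branch point within $C|\xi-\xi_0|^{1/\nu}$ of $\alpha_0$. If not, there are $\xi_n\in\Xi$ and radii $r_n\to0$, with $|\xi_n-\xi_0|=o(r_n^\nu)$, such that the disc $|k-\alpha_0|<r_n$ contains no branch point.

The functions $r_n^{-\nu}\operatorname{Im}\theta_{\xi_n}(\alpha_0+r_nz)$ are then harmonic in the unit disc. By (10) their moduli converge uniformly to $|\operatorname{Im}\,bz^\nu|$. A subsequence converges to a harmonic function that vanishes to non-integer order, which is impossible.

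By the claim, the density of $\Xi$ and (C), the set $I$ is open and
$$|\alpha(\xi)-\alpha(\xi_0)|\le C|\xi-\xi_0|^{1/\nu}$$
for all $\xi$ near $\xi_0$. So $\alpha$ is continuous, and $\alpha'=0$ on the open set where $P(\alpha)\ne0$. This is the self-similar Whitham equation: *either $\alpha$ is locally constant, or $\alpha=\alpha_*(\xi)$.*

Call a maximal interval on which $P(\alpha)\ne0$ a *plateau*.

**Step 2: no plateau extends to $-\infty$.** Suppose one does, with $\alpha\equiv\alpha_0$ and $\beta=\operatorname{Re}\alpha_0\ge0$. For this fixed curve put $\Sigma=\{k\in\mathbb C_+:\operatorname{Im}p=0\}$. This is a bounded set.

Apply Lemma 5 to the curve with arbitrary real $\xi$. It shows that $\operatorname{Im}(p+q/\xi)$ has no zeros with $\operatorname{Re}k<0$ if $\xi<0$, and none with $\operatorname{Re}k>\beta$ if $\xi>0$. Let $\xi\to\mp\infty$. The maximum principle gives $\Sigma\subset\{0\le\operatorname{Re}k\le\beta\}$.

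Each point with $\operatorname{Re}k>\beta$ can therefore be joined to the quadrant (9) by a path avoiding $\Sigma\cup\Gamma_-$. Since $\ell_\xi/|\xi|\to|\operatorname{Im}p|$ locally uniformly, that point belongs to $D_-$ for all sufficiently negative $\xi\in\Xi$.

Suppose $\beta=0$. The parity rule (i) also holds for $\Sigma$, so $\Sigma$ is the segment joining $iA$ to $\alpha_0$. For small $y>0$ and very negative $\xi$, the point $iy$ then lies in $\Gamma_-\setminus Z$ and has $D_-$ on both sides. This contradicts Lemma 4.

Suppose $\beta>0$. The function $\operatorname{Im}p$ has no zero in the half-plane to the right of $\alpha_0$. Its expansion in $(k-\alpha_0)^{1/2}$ must therefore begin with the first power, and $|\operatorname{Im}p(\alpha_0+s)|\ge c\sqrt s$ for $0<s\le1$. Meanwhile $\operatorname{Im}q(\alpha_0+s)=O(\sqrt s)$. For very negative $\xi$, the whole segment $\alpha_0+(0,1]$ thus lies in $D_-$. Since $\alpha_0$ is an end, this again contradicts Lemma 4.

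**Step 3: the form of a plateau.** By Step 2, a plateau has a finite left endpoint $\xi_0$. By (C) and maximality, $\alpha_0=\alpha_*(\xi_0)$. Lemma 1 then gives
$$\operatorname{Re}\alpha_0>0,\qquad\operatorname{Im}\alpha_0<A.\tag{11}$$
The same reasoning would apply at a negative right endpoint. Since $\alpha_*$ is injective, the plateau must be $(\xi_0,0)$.

**Step 4: colliding flows.** Suppose $c_+<c_-=0$. By Proposition 1(a), $\alpha=\lambda_+$ on $\Xi\cap(c_+,0)$. All but at most one of these rays lie in a plateau, so (11) gives $A_+<A_-$. The mirror argument gives $A_-<A_+$. This contradiction shows that $c_-\le c_+$.

**Step 5: each side separately.** Now (6) gives $\operatorname{Re}\alpha(\xi)\le-\xi/4$ for $\xi\in\Xi\cap I$. Letting $\xi\to0$ and using (11), we see that there is no plateau. Hence $\alpha=\alpha_*$ on $I$.

By Lemma 1 and (C), the set $I$ is open and closed in $(-4\sqrt2A,0)$. So either the left side is as in the table, or all its rays in $\Xi$ carry the left background. The same alternative holds on the right.

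If $c_-<c_+$, Proposition 1(c) and its mirror image exclude the second alternative on both sides. Proposition 1(b) gives the middle line of the table, and the proof is complete in this case.

**Step 6: equal velocities.** Let $c_\pm=0$. If both sides carry only their backgrounds, Proposition 1(c) and its mirror image force $A_-=A_+$. This is the stated exception.

It remains to exclude the mixed case. By symmetry, suppose that a ray $\xi<0$ carries $W_-(\xi)$, while a ray $\xi'\in(0,4\sqrt2A_+)$ carries the right background. We mark objects of the second ray by primes.

The set $\overline{Z'}$ avoids $\mathbb R$. The set $\overline Z$ meets $\mathbb R$ only at the simple zero $k_0>0$, where a single arc $\gamma$ of $Z$ begins. Hence $G\cap G'$ contains a thin connected neighbourhood $\Omega$ of $(-1,k_0)$ in $\mathbb C_+$ that includes the left side of $\gamma$ near $k_0$.

The part of $\Omega$ with $\operatorname{Re}k<0$ lies in $D_-$ by (9). It also lies in $D'_-$, since one can travel along the negative real axis. By Lemma 3 and (P2), $(X|X')>0$ almost everywhere in this part. By (P1), $(X|X')>0$ throughout $\Omega$.

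The part of $\Omega$ with $\operatorname{Re}k>0$ lies in $D'_+$, by the mirror image of (9). So (P2) gives $(X|Y^+)>0$ almost everywhere on the left side of $\gamma$ near $k_0$.

The right side of $\gamma$ near $k_0$ lies in $D_+$, since one can travel along $(k_0,\infty)$. So $(X|Y^+)>0$ there as well. This contradicts Lemma 4 at a point of $\gamma$, and Proposition 2 is proved. ∎

*Remark 1.* For $A_-=2$, $A_+=1$, $c_\pm=0$, the wave $W_+$ on $0<x<4\sqrt2\,t$ is the one found in [1]. Proposition 2 shows that any one-phase description must contain it, together with a second modulated wave on $-8\sqrt2\,t<x<0$. The Corollary excludes a plane wave of amplitude 2 in that second wedge, with no assumption about the other rays.

*Remark 2.* The table agrees with the asymptotics obtained for special data in [7,8]. There the background persists up to the speed $4\sqrt2A$, which is the constant in Proposition 1(c). The exception in Proposition 2 is realized by the plane wave itself.

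*Remark 3.* The step into vacuum, posed in Remark 3 of [1] and analysed for special data in [6], is also covered. If $A_+=0$, then $\Gamma_+$ is empty and $\ell_+=\operatorname{Im}k$. The proofs apply with $c_+=+\infty$. For arbitrary tails, the only possible one-phase description then consists of the first three lines of the table.
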